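\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Computing homomorphisms over filtered quantizations]{Computing homomorphisms between holonomic modules over filtered quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grade}{grade}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
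\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\begin{abstract}
Let $A$ be a filtered quantization of an affine Poisson scheme in characteristic zero, for instance an enveloping algebra, a finite $W$-algebra or a symplectic reflection algebra. We give an algorithm that computes a basis of $\Ext^i_A(M,N)$ for holonomic modules $M$ and $N$, and one that decides whether they are isomorphic. For the Weyl algebra this is due to Tsai and Walther. The scheme may be singular and may have infinitely many symplectic leaves, and $A$ may have infinite global dimension. To compute $\Hom_A(M,N)$ we need only $M$ to be holonomic.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a computable field of characteristic zero over which the integer roots of a polynomial in one variable can be found. Number fields and $\overline{\mathbb Q}$ are examples. Let $M$ and $N$ be finitely presented left modules over a $K$-algebra $A$. A presentation of $M$ is a system of linear equations, and $\Hom_A(M,N)$ is the space of its solutions in $N$. Individual solutions can be found by enumeration. The difficulty, even when the space is known to be finite dimensional, is to tell when those found so far span it.

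Tsai and Walther \cite{TW} solved this problem for holonomic modules over the Weyl algebra $D_n$. They compute bases of all $\Ext^i_{D_n}(M,N)$ and decide isomorphism, refining the computation of dimensions in \cite{OTT}. Their method identifies $\Ext$ with the restriction of a holonomic $D_{2n}$-module to the origin, to which the algorithm of Oaku and Takayama \cite{OT} applies. It depends on holonomic duality and on a linear automorphism of $D_{2n}$. Over other algebras with a Gr\"obner basis theory, the general algorithms for $\Ext$ that we know of require $N$ to be a centralizing bimodule \cite{GT,LP}.

In this paper we extend the result of \cite{TW} to the following class of algebras. It is modelled on the setting of Losev \cite[Section 2.1]{Lo}, without his assumption that there are finitely many symplectic leaves.

\begin{definition}\label{def-quant}
A \emph{filtered quantization} is a $K$-algebra $A$ with an exhaustive filtration $0=F_{-1}A\subset F_0A\subset\cdots$, an integer $d\ge1$, and elements $x_i\in F_{w_i}A$, $1\le i\le m$, with classes $z_i\in\gr_{w_i}A$, such that
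\begin{itemize}
\item[(a)] $[x_i,F_kA]\subset F_{k+w_i-d}A$ for all $i,k$;
\item[(b)] $\gr A$ is a finite module over its central subalgebra $Z=K[z_1,\dots,z_m]$;
\item[(c)] the class $\pi_{ij}$ of $[x_i,x_j]$ in $\gr_{w_i+w_j-d}A$ lies in $Z$.
\end{itemize}
\end{definition}

The rule $\{z_i,z_j\}=\pi_{ij}$ makes $X=\Spec Z$ a Poisson scheme. Let $X_\rho$ be the locally closed set where the matrix $\pi=(\pi_{ij})$ has rank $\rho$. Let $\Ch M\subset X$ be the support of $\gr M$ for a good filtration of $M$. We call $M$ \emph{holonomic} if $\dim(\Ch M\cap X_\rho)\le\rho/2$ for all $\rho$. More generally, $(M,N)$ is a \emph{holonomic pair} if
\begin{equation}\label{eqn-pair}
\dim(\Ch M\cap X_\rho)+\dim(\Ch N\cap X_\rho)\le\rho\qquad\text{for all }\rho,
\end{equation}
where $\dim\emptyset=-\infty$.

\begin{theorem}\label{thm-main}
There are algorithms which, given a filtered quantization $A$ and finitely presented left $A$-modules $M$ and $N$, do the following.
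\begin{enumerate}
\item If $(M,N)$ is a holonomic pair, they compute a finite basis of $\Ext^i_A(M,N)$, as explicit cocycles, for any given $i$.
\item If $M$ is holonomic and $N$ is arbitrary, they compute a finite basis of $\Hom_A(M,N)$, decide whether $M\simeq N$, and find an isomorphism if there is one.
\end{enumerate}
\end{theorem}

Every nonnegatively filtered algebra for which $\gr A$ is commutative and finitely generated is a filtered quantization. This covers enveloping algebras and their quotients, finite $W$-algebras, quantized quiver varieties, and twisted differential operators on smooth affine varieties. Symplectic reflection algebras are filtered quantizations with $d=2$ \cite[Section 2.4]{Lo}. Modules that are holonomic in the sense of \cite{Lo} are holonomic in our sense. For $D_n$ with the Bernstein filtration and $d=2$ we recover the usual notion, and hence the result of \cite{TW}. For $A=U(\mathfrak g)$ with $\mathfrak g$ semisimple, part (1) applies to Harish-Chandra modules and to category $\mathcal O$. It also applies when one module is finite dimensional and the other is arbitrary, since then $X_0$ is a point.

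Our method is to conjugate the action of $A$ on $N$ by $e^{t_1x_1}\cdots e^{t_mx_m}$. This turns the complex computing $\Ext_A(M,N)$ into a complex of modules over the Weyl algebra in the parameters $t_i$. Its cohomology modulo the Rees parameter is not holonomic in general, but a later page of the associated spectral sequence is. Such a page can be recognized in finite time, and restricting it to $t=0$ gives the missing degree bound.

Several ingredients have precedents in finiteness theorems. Etingof and Schedler \cite{ES} control Poisson traces on a singular variety by a $D$-module. Kashiwara and Schapira \cite[Chapter 7]{KS} pass from holonomic modules on a symplectic manifold to $D$-modules by dividing the equations of a Lagrangian by the deformation parameter, and Section~\ref{sec-hol} uses this idea. For enveloping algebras our complex is a formal version of the system satisfied by matrix coefficients, compare \cite{AGM}. For Cherednik algebras, Bellamy, Etingof and Thompson \cite{BET} proved that $\Ext$ groups of holonomic modules are finite dimensional. We do not use these theorems. The contribution here is the algorithm.

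Section 2 constructs the complex, and Section 3 proves that it has a holonomic page. Section 4 computes $\Ext$ for holonomic pairs. Section 5 treats solutions in an arbitrary module, and Section 6 the isomorphism problem. Section 7 shows that the problems become undecidable if $N$ is allowed to be arbitrary for higher $\Ext$, or $M$ for $\Hom$. The appendix collects what we need about restriction and filtered rings. We obtain no complexity estimate, and the algorithms have not been implemented.

\subsection{Notation}
Let $S=K[p_1,\dots,p_m]$, mapped onto $Z$ by $p_i\mapsto z_i$. We write $\dim M$ for $\dim\Ch M$. For a filtered object $V$, its Rees object is $\wt V=\bigoplus_kF_kV\,h^k$, and $\wh V$ is the $h$-adic completion of $\wt V$. We call this grading the \emph{weight}, and denote it by a subscript. Thus $h$ has weight $1$ and $p_i$ has weight $w_i$. We abbreviate $V/h^sV$ to $V/h^s$. Differentials are denoted by $\delta$.

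\subsection{Form of the input}
To give $A$ means to give $d$, the $x_i$ and $w_i$, a finite presentation of the graded $S$-module $\gr A$, and procedures for the arithmetic of $A$, for finding the degree and symbol of an element, and for lifting symbols. A presentation of Poincar\'e--Birkhoff--Witt type supplies these data.

Standard bases of submodules of filtered free modules are then computed in the usual way: lift the syzygies of the symbols, reduce, and adjoin the nonzero remainders. This stops because $\gr A$ is noetherian. Hence we can present $\gr N$, compute symbols in $N$, test \eqref{eqn-pair}, and compute any finite part of a filtered free resolution $P_\bullet$ of $M$ such that $\gr P_\bullet$ resolves $\gr M$. We fix such a resolution, with finitely generated terms, and put
\[
C=\Hom_A(P_\bullet,N).
\]
Each $C^j$ is a finite sum of shifted copies of $N$, so $F_kC^j=0$ for $k\ll0$. The spaces $F_kC^j$ may be infinite dimensional if some $w_i$ is zero.

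\section{Basic complex}\label{sec-basic}

In $\wt A$ we write $x_i$ for $x_ih^{w_i}$. By (a), $[x_i,-]=h^d\vartheta_i$ for a $K[h]$-linear derivation $\vartheta_i$ of $\wt A$. Introduce variables $t_i$ of weight $-w_i$ and set
\[
g=e^{t_1x_1}\cdots e^{t_mx_m}\in\wt A[[t]],\qquad \tau_i=h^dt_i,\qquad \sigma_i=\exp(-\tau_i\vartheta_i).
\]
Then
\begin{equation}\label{eqn-sigma}
\sigma(a):=g^{-1}ag=\sigma_m\cdots\sigma_1(a),\qquad
y_i:=g^{-1}\frac{\partial g}{\partial t_i}=\sigma_m\cdots\sigma_{i+1}(x_i)
\end{equation}
lie in $\wt A[[\tau]]$, for every $a\in\wt A$.

Let $D=K\langle t_1,\dots,t_m,p_1,\dots,p_m\rangle\supset S$ be the Weyl algebra with $[p_i,t_i]=1$. On $\wt N[[t]]$, the action of $\wt A$ commutes with $t_i$ and $\partial/\partial t_i$. Conjugating by $g$, we get commuting actions of $\wt A$ and $D$:
\[
a*n=\sigma(a)n,\qquad t_i\cdot n=t_in,\qquad p_i\cdot n=\frac{\partial n}{\partial t_i}+y_in .
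\]
Let $\cN\subset\wt N[[t]]$ be the span of the homogeneous series $\sum n_\alpha t^\alpha$ whose coefficients tend to zero $h$-adically. By \eqref{eqn-sigma} it is stable under both actions. It is graded and has no $h$-torsion, and
\begin{equation}\label{eqn-modh}
\cN/h^s=(\wt N/h^s)[t],\qquad \cN/h=(\gr N)[t]\simeq D\otimes_S\gr N .
\end{equation}
Our basic complex is the complex of graded $D[h]$-modules
\[
\cC=\Hom_{\wt A}(\wt P_\bullet,\cN),
\]
formed with the action $*$.

The terms of $\cC/h^s$ are finitely presented $D$-modules, and presentations and differentials can be computed. Indeed, the series \eqref{eqn-sigma} are polynomials in $t$ modulo $h^s$. If the $n_l\in\wt N$ lift homogeneous $S$-generators of $\gr N$, then the $h^an_l$ with $a<s$ generate $\cN/h^s$. To express an element through them, do so modulo $h$ by \eqref{eqn-modh}, subtract, divide by $h$, and repeat. Applying this to lifts of the relations of $\gr N$, multiplied by the powers of $h$, gives the relations of $\cN/h^s$.

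For a complex $\cG$ of $D$-modules, let $\res\cG$ be the total complex of the Koszul complex of $t_1,\dots,t_m$ on $\cG$, with Koszul degrees $-m,\dots,0$. If $\cG$ is graded, we grade $\res\cG$ so that its differential has weight zero. The sequence $t_1,\dots,t_m$ is regular on $\cN$, with quotient $\wt N$, and $\sigma$ is the identity at $t=0$. So setting $t=0$ gives a graded quasi-isomorphism
\begin{equation}\label{eqn-basic}
\res\cC\longrightarrow\wt C .
\end{equation}

To pass to later pages of the $h$-adic spectral sequence we use the d\'ecalage construction of Deligne and Berthelot--Ogus \cite[Section 8]{BO}. For $r\ge0$ define a subcomplex $\cE_r\subset\cC$ by
\[
\cE_r^j=\{c\in h^{rj}\cC^j:\ \delta c\in h^{r(j+1)}\cC^{j+1}\}.
\]
It satisfies
\begin{equation}\label{eqn-sandwich}
h^{r(j+1)}\cC^j\subset\cE^j_r\subset\cC^j .
\end{equation}
Thus $\cE_r^j/h^s$ is a subquotient of $\cC^j/h^{r(j+1)+s}$, and any finite part of $\cE_r/h^s$ can be computed by Gr\"obner bases over $D$.

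\begin{lemma}\label{lem-page}
Let $\cZ^j_r\subset\cC^j/h$ be the image of the cocycles of $\cC/h^{r+1}$. Let $\cB_r^j$ consist of those $c\in\cC^j/h$ for which $h^rc$ is a coboundary in $\cC/h^{r+1}$. Then $H^j(\cE_r/h)\simeq\cZ^j_r/\cB^j_r$ as $D$-modules.
\end{lemma}

\begin{proof}
Put $U_r^j=\{c\in\cC^j:\delta c\in h^r\cC^{j+1}\}$. Division by $h^{rj}$ in degree $j$ identifies $\cE_r$ with $(U_r,h^{-r}\delta)$. Therefore
\[
H^j(\cE_r/h)\simeq U^j_{r+1}/(hU^j_r+h^{-r}\delta U_r^{j-1}).
\]
Now $U_{r+1}^j\cap h\cC^j=hU^j_r$, and the images of $U^j_{r+1}$ and $h^{-r}\delta U_r^{j-1}$ in $\cC^j/h$ are $\cZ_r^j$ and $\cB_r^j$.
\end{proof}

\section{Holonomic pages}\label{sec-hol}

We may regard $D$ as the ring of differential operators on $\Spec S$, with $t_i=-\partial/\partial p_i$. For $0\ne f\in S$, a finitely generated $D$-module $E$ is \emph{holonomic off $f$} if $E_f=S_f\otimes_SE$ is holonomic over $D_f=S_f\otimes_SD$. This is decided by computing the characteristic variety of $E$. The following theorem is the reason our algorithms terminate. Only the case $f=1$ is needed in Section~\ref{sec-ext}.

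\begin{theorem}\label{thm-page}
Let $0\neq f\in S$, and suppose that \eqref{eqn-pair} holds after intersecting $\Ch M$ and $\Ch N$ with $\{f\ne0\}$. Then for each $j$ and all sufficiently large $r$, the module $H^j(\cE_r/h)$ is holonomic off $f$.
\end{theorem}

The proof rests on a dimension count. Modulo $h$, the derivation $\vartheta_i$ acts on $Z$ as $\{z_i,-\}$. So the $\sigma_i$ and $\sigma$ induce Poisson automorphisms of $Z[[\tau]]$, and $y_i$ reduces to an element $\bar y_i\in Z[[\tau]]$ congruent to $z_i$ modulo $\tau$. Differentiating $\sigma_m\cdots\sigma_1$ gives
\begin{equation}\label{eqn-flow}
\frac{\partial\sigma(z)}{\partial\tau_i}=-\{\bar y_i,\sigma(z)\}\qquad(z\in Z).
\end{equation}
Let $I_M,I_N\subset Z$ be the annihilators of $\gr M$ and $\gr N$.

\begin{lemma}\label{lem-dim}
Under the hypothesis of Theorem~\ref{thm-page}, the ring $Z[[\tau]]/(I_N,\sigma(I_M))$ has dimension at most $m$ at every maximal ideal not containing $f$.
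\end{lemma}

\begin{proof}
Such a maximal ideal contains the $\tau_i$, so its residue field is finite over $K$. Let $B$ be the quotient of the completed local ring by a minimal prime, let $\Bbbk$ be its fraction field, and let $n=\dim B$. We must show that $n\le m$.

Let $\alpha:Z[[\tau]]\to B$ be the natural map and put $\beta=\alpha\sigma$. The kernels of $\alpha|_Z$ and $\beta|_Z$ are points of $\Ch N$ and $\Ch M$ at which $f\ne0$. Lift $\sigma(z_i)$ and $\bar y_i$ to elements of $S[[\tau]]$ congruent to $p_i$ modulo $\tau$. Let $J$ and $J'$ be their Jacobian matrices with respect to $p$, read in $Z[[\tau]]$. Both are invertible. Since $\sigma$ is Poisson, $\sigma(\pi)=J\pi J^T$. Thus $\alpha(\pi)$ and $\beta(\pi)$ have the same rank $\rho$ over $\Bbbk$, and both points lie in $X_\rho$. By hypothesis, the transcendence degrees $a$ of $\alpha(Z)$ and $b$ of $\beta(Z)$ over $K$ satisfy $a+b\le\rho$.

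The domain $B$ is finite over a power series ring $K[[u_1,\dots,u_n]]$. The $\partial/\partial u_l$ extend to derivations $B\to\Bbbk$ which span a $\Bbbk$-space $T$ of dimension $n$. Each element of $T$ has a nonzero scalar multiple that maps $B$ to itself, and a derivation of $B$ is continuous. Elements of $T$ can therefore be applied termwise to power series in $\tau$.

Let $T_0\subset T$ consist of the derivations that vanish on $\alpha(Z)$ and $\beta(Z)$. It suffices to impose this on transcendence bases, so $\dim T_0\ge n-a-b$. For $v\in T_0$ and each $j$, formula \eqref{eqn-flow} gives
\[
0=v(\beta(z_j))=-\sum_i v(\tau_i)\,\alpha(J'\pi J^T)_{ij}.
\]
This linear system for the $v(\tau_i)$ has rank $\rho$. Moreover $v\in T_0$ is determined by the $v(\tau_i)$, because $\alpha(Z[\tau])$ is dense in $B$. Hence $n-a-b\le m-\rho$, and $n\le m$.
\end{proof}

To use the lemma we need a ring in which $\tau$ and $h$ are independent. Let $W=S[[\tau,h]]$, with $[p_i,\tau_i]=h^d$ and all other pairs of variables commuting. Define $W_f=S_f[[\tau,h]]$ in the same way. Give $S$, $h$ and $\tau_i$ the orders $0$, $1$ and $d$, and let $G^k$ be the part of order at least $k$. Both rings are complete for $G$. Their graded rings $\overline W$ and $\overline W_f$ are the subrings of polynomials in $\tau$ and $h$. These are iterated differential polynomial rings over $S[h]$ and $S_f[h]$, hence noetherian and Auslander regular. So the facts (F1)--(F4) of the appendix apply. Note that
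\[
\overline W/(h-1)=D,\qquad \overline W_f[h^{-1}]=D_f[h^{\pm1}].
\]

Put $N'=\wh N[[\tau]]\subset\wh N[[t]]$. It is stable under $*$ and under $p_i=h^d\partial/\partial\tau_i+y_i$. It is complete for the filtration
\[
G^kN'=\Big\{\sum n_\alpha\tau^\alpha:\ n_\alpha\in h^{\max(k-d|\alpha|,\,0)}\wh N\Big\},
\]
and so is a $W$-module on which $*$ acts by endomorphisms. We have
\begin{equation}\label{eqn-grN}
\gr_GN'=(\gr N)[\tau,h]\simeq\overline W\otimes_S\gr N .
\end{equation}
By (F1), $N'$ is finitely generated and its filtration is good.

\begin{proof}[Proof of Theorem~\ref{thm-page}]
Let $C'=\Hom_{\wt A}(\wt P_\bullet,N')$, filtered by $G$ on each copy of $N'$. Let $L$ be the quotient of $H=H^j(C')$ by its $h$-torsion. Give $H$ and $L$ the induced filtrations, and put
\[
E=\gr_GL/(h-1)\gr_GL=\gr_GH/(h-1)\gr_GH.
\]
The two quotients agree because a power of $h$ kills the torsion of $H$. We show that $E$ is holonomic off $f$, and then that it maps onto $H^j(\cE_r/h)$ for large $r$.

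The module $L/h$ is a quotient of $H/h$, which embeds in
\[
H^j(C'/h)=\Ext^j_{\gr A}\big(\gr M,(\gr N)[[\tau]]\big).
\]
Here $\gr A$ acts on the second argument through $\sigma$. For the ordinary action of $Z[[\tau]]$ this is a finitely generated module killed by $I_N$. It is also killed by $\sigma(I_M)$, since a central element acts on $\Ext$ in the same way through either argument. The ring $W/h=S[[\tau]]$ acts through the surjection $S[[\tau]]\to Z[[\tau]]$, $p_i\mapsto\bar y_i$, which is $S\to Z$ modulo $\tau$. By Lemma~\ref{lem-dim}, $L/h$ has dimension at most $m$ at every maximal ideal of $S[[\tau]]$ not containing $f$.

Put $L_f=W_f\otimes_WL$. By (F3) it has no $h$-torsion, and $\gr_GL_f=(\gr_GL)_f$. The completions of $S_f[[\tau]]$ at its maximal ideals are those of $S[[\tau]]$ at the maximal ideals just considered, and they are regular of dimension $2m$. So $L_f/h$ has grade at least $m$ over $S_f[[\tau]]$. Apply (F2), first to the $h$-adic filtration and then to $G$:
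\[
m\le\grade_{S_f[[\tau]]}(L_f/h)=\grade_{W_f}L_f=\grade_{\overline W_f}(\gr_GL)_f .
\]
Inverting $h$ turns $(\gr_GL)_f$ into $E_f[h^{\pm1}]$. Thus $\grade_{D_f}E_f\ge m$, which means that $E_f$ is holonomic.

By (F1), for all large $r$ we have
\begin{equation}\label{eqn-AR}
\delta(C'^{\,l})\cap G^{k+r}C'^{\,l+1}\subset\delta(G^kC'^{\,l})\qquad(k\ge0,\ \ l=j-1,j).
\end{equation}
Substituting $\tau=h^dt$ and dividing by $h^k$ defines chain maps $\iota_k:G^kC'\to\cC/h^{r+1}$. The kernel of $\iota_k$ is $G^{k+r+1}C'$, and the images of the $\iota_k$ exhaust $\cC/h^{r+1}$. They commute with the $p_i$, and
\begin{equation}\label{eqn-iota}
\iota_{k+1}(hc)=\iota_k(c),\qquad \iota_{k+d}(\tau_ic)=t_i\,\iota_k(c).
\end{equation}
Send a cocycle $c\in G^kC'^{\,j}$ to the class of $\iota_k(c)$ in $\cZ^j_r/\cB^j_r$. This class is zero if $c\in G^{k+1}$. It is also zero if $c$ is a coboundary, since then $h^rc\in\delta(G^kC'^{\,j-1})$ by \eqref{eqn-AR}. By \eqref{eqn-iota} we obtain a $D$-linear map $E\to\cZ_r^j/\cB^j_r$.

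Any $j$-cocycle of $\cC/h^{r+1}$ has the form $\iota_k(c)$ with $\delta c\in G^{k+r+1}$. By \eqref{eqn-AR}, $\delta c=\delta c_1$ with $c_1\in G^{k+1}$. Then $c-c_1$ is a cocycle and $\iota_k(c-c_1)\equiv\iota_k(c)$ modulo $h$. So the map is onto, and Lemma~\ref{lem-page} completes the proof.
\end{proof}

\begin{remark}\label{rem-s}
If $H^j(\cE_r/h)$ is holonomic off $f$, then so is $H^j(\cE_r/h^s)$ for every $s$. This follows from the exact sequences $0\to\cE_r/h^{s-1}\to\cE_r/h^s\to\cE_r/h\to0$.
\end{remark}

\section{Extensions of holonomic modules}\label{sec-ext}

We now prove Theorem~\ref{thm-main}(1). The restrictions in Steps 2 and 3 below are computed by Lemma~\ref{lem-res}, which applies by Step 1 and Remark~\ref{rem-s}.

\begin{algorithm}\label{alg-ext} (Extensions for a holonomic pair)

\noindent{\sc Input}: A holonomic pair $(M,N)$ over $A$ and an integer $i\ge0$.

\noindent{\sc Output}: Cocycles in $C^i$ whose classes form a basis of $\Ext^i_A(M,N)$.

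\begin{enumerate}
\item Try $r=0,1,2,\dots$ until $H^j(\cE_r/h)$ is holonomic for all $j\le i+m+1$. Put $R=\res\cE_r$.
\item Compute homogeneous bases of $H^j(R/h)$ for $j=i-1,i,i+1$. Choose $k_0\le k_1$ such that all their weights lie in $[k_0,k_1]$.
\item Choose $s>k_1-k_0$ such that $F_{k_1-s}C^j=0$ for all $j\le i+1$. Compute cocycles of weight $k_1$ that give a basis of $H^i(R/h^s)_{k_1}$.
\item Return their images under the map
\[
(R^i/h^s)_{k_1}\longrightarrow(\wt C^i/h^s)_{k_1}=F_{k_1}C^i
\]
induced by $\cE_r\subset\cC$ and \eqref{eqn-basic}.
\end{enumerate}
\end{algorithm}

\begin{proof}
Step 1 terminates by Theorem~\ref{thm-page}. By \eqref{eqn-basic} and \eqref{eqn-sandwich}, the map $R\to\wt C$ becomes a quasi-isomorphism when $h$ is inverted. So the direct limit of the spaces $H^i(R)_k$ under multiplication by $h$ is $H^i(C)=\Ext^i_A(M,N)$. As $R$ has no $h$-torsion, there are exact sequences
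\begin{equation}\label{eqn-les}
H^{j-1}(R/h)_k\to H^j(R)_{k-1}\xrightarrow{\ h\ }H^j(R)_k\to H^j(R/h)_k .
\end{equation}
For $j=i$ and $k>k_1$ the outer terms vanish. Hence $H^i(R)_{k_1}\to H^i(C)$ is an isomorphism.

Next let $j=i$ or $i+1$. We claim that $H^j(R)_k=0$ for all $k<k_0$. By \eqref{eqn-les}, multiplication by $h$ identifies all these spaces. For $k\ll0$ we have $\wt C^j_k=0$, so a cocycle $c\in R^j_k$ equals $\delta b$ for some $b$ in $\res\cC$. The components of $b$ lie in modules $\cC^l$ with $l\le j+m-1$. By \eqref{eqn-sandwich}, $h^{r(j+m)}b\in R$. Thus the fixed power $h^{r(j+m)}$ kills $H^j(R)_k$ for all $k\ll0$, and the claim follows.

Since $k_1-s<k_0$, the outer terms of
\[
H^i(R)_{k_1-s}\to H^i(R)_{k_1}\to H^i(R/h^s)_{k_1}\to H^{i+1}(R)_{k_1-s}
\]
vanish, and the middle map is bijective. By the choice of $s$, the complexes $(\wt C/h^s)_{k_1}$ and $F_{k_1}C$ agree in degrees up to $i+1$. The isomorphism of the first paragraph therefore factors as
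\[
H^i(R)_{k_1}\xrightarrow{\ \simeq\ }H^i(R/h^s)_{k_1}\to H^i(F_{k_1}C)\to H^i(C).
\]
So Step 4 returns a basis.
\end{proof}

\begin{example}
Already in the simplest case one may need $r>0$. Let $A=K\langle x,\partial\rangle$ with the order filtration, $d=1$, $x_1=x$ and $x_2=\partial$. Let $M=N=A/A\partial=K[x]$. Then $\sigma(h\partial)=h(\partial+t_1)$, and $\cC$ is the complex
\[
\cN\xrightarrow{\ h(\partial+t_1)\ }\cN .
\]
Modulo $h$ the differential is zero. The cohomology $K[x,t_1,t_2]$ has dimension $3>m$, so $r=0$ fails. For $r=1$, the complex $\cE_1/h$ is given by $\partial+t_1$ on $K[x,t_1,t_2]$. This map is injective, and its cokernel is the holonomic module $D/(Dt_1+Dp_2)$. The cohomology of $R/h$ is one-dimensional, in degree $0$ and weight $0$. The algorithm finds that $\Hom_A(M,N)$ is spanned by the identity and that $\Ext^1_A(M,N)=0$.
\end{example}

\begin{corollary}
Suppose that $\dim X_\rho\le\rho$ for all $\rho$, as is the case when $X$ has finitely many symplectic leaves. Then a basis of each Hochschild cohomology group of $A$ can be computed.
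\end{corollary}

\begin{proof}
The algebra $A\otimes A^{\mathrm{op}}$ is a filtered quantization with scheme $X\times X$. The characteristic variety of the module $A$ is the diagonal, and the Poisson matrix has rank $2\rho$ along the diagonal of $X_\rho$. So $A$ is holonomic, and we can compute $\Ext^i_{A\otimes A^{\mathrm{op}}}(A,A)$.
\end{proof}

\section{Solutions in arbitrary modules}\label{sec-hom}

In this section $M$ is holonomic and $N$ is arbitrary. Over the Weyl algebra $D_n$ one could replace $N$ by its largest submodule of dimension at most $n$. In general holonomicity is not a condition on $\dim N$ alone, and we shrink $N$ in stages instead.

The first lemma is of the kind proved by Gabber and Bj\"ork for modules over Auslander regular rings \cite[Appendix IV]{Bj}. Since $A$ need not be such a ring, we run their argument over $W$.

\begin{lemma}\label{lem-pure}
If $N$ has no nonzero submodule of dimension less than $n$, then it has a good filtration for which $\gr N$ has no nonzero $S$-submodule of dimension less than $n$.
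\end{lemma}

\begin{proof}
Good filtrations correspond to \emph{lattices}, that is, finitely generated graded $\wt A$-submodules $\Lambda\subset N[h^{\pm1}]$ with $\Lambda[h^{-1}]=N[h^{\pm1}]$. The graded module is $\Lambda/h$. Given lattices $\Lambda_1$ and $\Lambda_2$ for a submodule of $N$ and its quotient, choose a lattice $\Lambda$ mapping onto $\Lambda_2$. For large $e$, the lattice $\Lambda+h^{-e}\Lambda_1$ is an extension of $\Lambda_2$ by $h^{-e}\Lambda_1$. Filtering $N$ by its largest submodules of each dimension, we may therefore assume that all nonzero submodules of $N$ have the same dimension, and then that this dimension is $n$.

For a lattice $\Lambda$, let $\Lambda'=\wh\Lambda[[\tau]]$ be the $W$-module of Section~\ref{sec-hol}, where $\wh\Lambda$ is the $h$-adic completion. Put $\gamma=m-n$. By \eqref{eqn-grN} and (F2), $\grade_W\Lambda'=\gamma$ whenever $\Lambda$ is a lattice for a nonzero submodule of $N$.

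We claim that $\Lambda'$ is pure. Let $U$ be its largest submodule of grade greater than $\gamma$. Then $U$ is closed, it is stable under $W$-endomorphisms, and $hu\in U$ implies $u\in U$. In particular $U$ is stable under $*$. Since $\sigma$ extends to a continuous automorphism of $\wh A[[\tau]]$, it follows that $U$ is stable under ordinary multiplication by $\wh A[[\tau]]$. Hence it is stable under $p_i-y_i=h^d\partial/\partial\tau_i$, and so under $\partial/\partial\tau_i$.

Suppose that $U\ne0$. Some derivative of a nonzero element has a nonzero constant term. The operator $\sum_\alpha(-\tau)^\alpha\partial_\tau^\alpha/\alpha!$ extracts that term, so $U\cap\wh\Lambda\neq0$. The weights define compatible actions of $K^\times$ on $W$ and $\Lambda'$, which preserve $U$. So the image of $U\cap\wh\Lambda$ in each $\Lambda/h^s$ is graded. As $U$ is closed and the weights of $\Lambda$ are bounded below, $U$ contains a homogeneous element $0\ne u\in\Lambda$. Then $U$ contains $(\wt Au)'$, which has grade $\gamma$. This contradiction proves the claim.

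Now start from any lattice $\Lambda_0$. Let $\Theta_k$ be the largest $S$-submodule of $\Lambda_k/h$ of dimension less than $n$. It is a graded $\gr A$-submodule, so $h\Lambda_{k+1}/h\Lambda_k=\Theta_k$ defines a lattice $\Lambda_{k+1}\supset\Lambda_k$. The module $\Lambda_{k+1}'/\Lambda_k'\simeq\Theta_k[[\tau]]$ is killed by $h$ and has dimension less than $n+m$ over $S[[\tau]]$. Its grade over $W$ is therefore at least $\gamma+2$. Consequently the maps $\Ext^\gamma_W(\Lambda'_k,W)\to\Ext^\gamma_W(\Lambda'_0,W)$ are isomorphisms. By purity and (F4), the $\Lambda'_k$ embed compatibly in the noetherian module $\Ext_W^\gamma(\Ext^\gamma_W(\Lambda'_0,W),W)$. So the chain stops, and some $\Theta_k$ is zero.
\end{proof}

\begin{proposition}\label{prop-hom}
Let $M$ be holonomic and let $Q$ be a module with a good filtration. Suppose that $\dim(\Ch Q\setminus\Ch M)\le n$, and that $\gr Q$ has no nonzero $S$-submodule of dimension less than $n$. Then a finite basis of $\Hom_A(M,Q)$ can be computed.
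\end{proposition}

\begin{proof}
Form $C$, $\cC$ and $\cE_r$ with $Q$ in place of $N$. Compute nonzero homogeneous $f_1,\dots,f_q\in S$ whose common zero set is the closure $Y$ of $\Ch Q\setminus\Ch M$. Write $V_\flat=\bigoplus_aV_{f_a}$ for an $S$-module $V$. Outside $Y$ we have $\Ch Q\subset\Ch M$. By Theorem~\ref{thm-page} we can therefore find $r$ such that $H^j(\cE_r/h)$ is holonomic off every $f_a$ for $j\le m$. By Remark~\ref{rem-s} and Lemma~\ref{lem-res}, for each $s$ we can compute a finite homogeneous basis of
\[
V_s=H^0\big(\res(\cE_r/h^s)_\flat\big).
\]
Localization and the differential give a graded map
\[
\Phi_s:\ \wt C^0/h^s\longrightarrow T_s:=\frac{(\cC^0/h^s)_\flat}{\sum_it_i(\cC^0/h^s)_\flat}\ \oplus\ \wt C^1/h^s .
\]
Let $\overline V_s\subset T_s$ be the image of $V_s$ in the first summand.

By \eqref{eqn-modh}, $(\cC^0/h)_\flat\simeq D\otimes_S(\gr C^0)_\flat$, and $t_1,\dots,t_m$ is a regular sequence on this module. So $T_s$ is free over $K[h]/h^s$, and $\Phi_s$ reduces modulo $h$ to the $S$-linear map
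\[
\Phi_1:\gr C^0\to(\gr C^0)_\flat\oplus\gr C^1.
\]
The kernel of $\Phi_1$ lies in $\Hom_{\gr A}(\gr M,\gr Q)$ and is supported on $Y\cap\Ch M$. This set is nowhere dense in $Y$, so its dimension is less than $n$. Since $\gr C^0$ is a sum of copies of $\gr Q$, the kernel is zero. Hence every $\Phi_s$ is injective.

Put $e=r(m+1)$. A cocycle $c\in\wt C^0$ lifts to a cocycle of $\res\cC$ by \eqref{eqn-basic}, and $h^e$ times the lift lies in $\res\cE_r$ by \eqref{eqn-sandwich}. Thus
\begin{equation}\label{eqn-catch}
\Phi_s(h^ec)\in\overline V_s\qquad\text{for all }s .
\end{equation}
Let $\kappa$ be an upper bound for the weights of $V_{e+1}$. If a homomorphism $\varphi\in C^0$ has filtration degree exactly $k$, then $\Phi_{e+1}(\varphi h^{k+e})$ is a nonzero element of $\overline V_{e+1}$. So $k+e\le\kappa$. Choose $s$ with $F_{\kappa-s}C^0=F_{\kappa-s}C^1=0$, so that $(\wt C^j/h^s)_\kappa=F_\kappa C^j$ for $j=0,1$. Then
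\[
\Hom_A(M,Q)=\Phi_s^{-1}\big((\overline V_s)_\kappa\big).
\]
One inclusion is \eqref{eqn-catch}. The other holds because elements of $\overline V_s$ have second component zero.

It remains to compute this preimage. Given finitely many elements of $T_s$, we find by induction on $s$ which linear combinations lie in the image of $\Phi_s$, together with their preimages. Modulo $h$, after clearing denominators and factoring out $f_a$-torsion, this is a membership problem in a finitely generated $S$-module. Normal forms turn it into linear conditions on the coefficients. For each member $u$ of a basis of the combinations satisfying them, write $u=\Phi_s(c)+hu'$ with $u'\in T_{s-1}$. Since $\Phi_1$ is injective, a combination of the $u$ lies in the image of $\Phi_s$ exactly when the same combination of the $u'$ lies in the image of $\Phi_{s-1}$.
\end{proof}

\begin{algorithm}\label{alg-hom} (Solutions of a holonomic module)

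\noindent{\sc Input}: A holonomic $A$-module $M$ and a finitely presented $A$-module $N$.

\noindent{\sc Output}: A basis of $\Hom_A(M,N)$.

\begin{enumerate}
\item If $\Ch N\subset\Ch M$, apply Algorithm~\ref{alg-ext} with $i=0$ and exit. Otherwise put $n=\dim(\Ch N\setminus\Ch M)$.
\item Enumerate the submodules $N_1\subset N$ of dimension less than $n$, together with the good filtrations of $Q=N/N_1$, until $\gr Q$ has no nonzero $S$-submodule of dimension less than $n$.
\item Compute a basis $\varphi_1,\dots,\varphi_l$ of $\Hom_A(M,Q)$ by Proposition~\ref{prop-hom}.
\item Replace $N$ by the preimage of $\sum_a\varphi_a(M)$ in $N$, and go to Step 1.
\end{enumerate}
\end{algorithm}

\begin{proof}
Submodules and good filtrations are specified by finite lists of generators and shifts, so they can be enumerated. The test in Step 2 is decidable: by \cite[Theorem 1.1]{EHV} it says that $\Ext^j_S(\gr Q,S)$ has codimension greater than $j$ for all $j>m-n$. By Lemma~\ref{lem-pure}, some filtration passes the test when $N_1$ is the largest submodule of dimension less than $n$. Every homomorphism $M\to N$ takes values in the submodule of Step 4. The characteristic variety of that submodule lies in $\Ch M\cup\Ch N_1$, so $n$ decreases at each pass.
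\end{proof}

\section{Isomorphism classes}

As in \cite[Section 7]{TW}, bases of the $\Hom$ spaces reduce the isomorphism problem to finite dimensional algebra. The following algorithm completes the proof of Theorem~\ref{thm-main}.

\begin{algorithm} (Isomorphism test)

\noindent{\sc Input}: A holonomic $A$-module $M$ and a finitely presented $A$-module $N$.

\noindent{\sc Output}: An isomorphism $M\to N$, or ``No'' if there is none.

\begin{enumerate}
\item If $\Ch N\ne\Ch M$, return ``No''. Otherwise compute bases of $\Hom_A(M,N)$, $\Hom_A(N,M)$, $\End_A(M)$ and $\End_A(N)$. If their sizes differ, return ``No''.
\item Let $\varphi_\mu=\sum\mu_a\varphi_a$ be the general element of $\Hom_A(M,N)$. Let $\Delta(\mu)$ be the product of the determinants of the maps $\psi\mapsto\varphi_\mu\psi$ and $\psi\mapsto\psi\varphi_\mu$ from $\Hom_A(N,M)$ to $\End_A(N)$ and $\End_A(M)$.
\item If the polynomial $\Delta$ is zero, return ``No''. Otherwise return $\varphi_\mu$ for an integer vector $\mu$ with $\Delta(\mu)\ne0$.
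\end{enumerate}
\end{algorithm}

\begin{proof}
If $\varphi_\mu$ is an isomorphism, both maps of Step 2 are bijective. If both are bijective, the identities lie in their images, so $\varphi_\mu$ has a right and a left inverse. Finally, a nonzero polynomial in characteristic zero does not vanish at all integer points.
\end{proof}

\section{Limits of the hypotheses}

The following consequences of Hilbert's tenth problem mark the limits of Theorem~\ref{thm-main}. Part (1) is known, see \cite{AP}, and the other two are variations on it. Part (3) shows that the conditions on the strata $X_\rho$ cannot be replaced by a bound on Gelfand--Kirillov dimension.

\begin{proposition}
Let $K=\overline{\mathbb Q}$ and let $n$ be sufficiently large. No algorithm decides any of the following.
\begin{enumerate}
\item Whether $\Hom_{D_n}(M,N)=0$, for $M$ arbitrary and $N$ holonomic.
\item Whether $\Ext^n_{D_n}(M,N)=0$, for $M$ holonomic and $N$ arbitrary.
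\item Whether $\Hom_A(M,N)=0$, for a certain simple filtered quantization $A$ and modules whose Gelfand--Kirillov dimension is at most half that of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $n$ it is undecidable whether $q\in\mathbb Z[s_1,\dots,s_n]$ has a zero in $\mathbb N^n$ \cite{Ma}. Write $D_n=K\langle x,\partial\rangle$ and $\theta_i=x_i\partial_i$.

(1) The space $\Hom_{D_n}(D_n/D_nq(\theta),K[x])$ is spanned by the $x^\alpha$ with $q(\alpha)=0$.

(2) Let $P=q(-\theta_1-1,\dots,-\theta_n-1)$ and $\Omega=D_n/\sum\partial_iD_n$. The Koszul resolution of $K[x]$ gives $\Ext^n_{D_n}(K[x],D_n/D_nP)\simeq\Omega/\Omega P$. The $x^\alpha$ form a basis of $\Omega$, and $x^\alpha P=q(\alpha)x^\alpha$.

(3) Let $B=K[y]\rtimes\mathbb Z^{2n+1}$, where the generators translate $y$ by elements of $K$ that are linearly independent over $\mathbb Q$. The action is faithful and $K[y]$ has no nonzero proper invariant ideal. So $B$ is simple, and so is $A=D_n\otimes B$. Filtered by the degree in $\partial$ and $y$, this is a filtered quantization of Gelfand--Kirillov dimension $4n+2$. For finitely generated $D_n$-modules $M_0,N_0$, the $A$-modules $M_0\otimes K[y]$ and $N_0\otimes K[y]$ have Gelfand--Kirillov dimension at most $2n+1$. The only translation invariants of $K[y]$ are the constants, so the space of homomorphisms between them is $\Hom_{D_n}(M_0,N_0)$. Now apply (1).
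\end{proof}

\begin{remark}
The assumption on integer roots is necessary for Theorem~\ref{thm-main}, already for $D_1$. For $0\ne b\in K[s]$, bases of the two spaces $\Hom_{D_1}(D_1/D_1b(\pm x\partial),K[x])$ display the integer roots of $b$.
\end{remark}

\section{Appendix}

\subsection{Restriction}
We use two published algorithms. If $E$ is holonomic off $f$, then $E_f$ is a holonomic $D$-module by a theorem of Kashiwara, and \cite{OTW} computes a presentation of it with explicit generators. If $E$ is holonomic, then the spaces $\operatorname{Tor}^D_j(D/\sum t_iD,E)$ are finite dimensional, and \cite{OT} computes bases of them from a free resolution. These bases are transferred to the Koszul complex $\res E$ as in \cite[Section 3]{TW}. Both algorithms need the integer roots of a $b$-function. Restriction of complexes is due to Walther \cite{W}. We need it in the following form.

\begin{lemma}\label{lem-res}
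Let $\cG$ be a complex of finitely presented graded $D$-modules in nonnegative degrees, any finite part of which can be computed. Let $0\ne f\in S$ be homogeneous, and suppose that $H^j(\cG)$ is holonomic off $f$ for $j\le l+m$. Then for $j\le l$ one can compute finitely many homogeneous cocycles whose classes form a basis of $H^j(\res\cG_f)$.
\end{lemma}

\begin{proof}
The Koszul complex has length $m$. So we may replace $\cG$ by its canonical truncation to degrees at most $l+m$ without changing the spaces in question. This truncation has a finite filtration by the lower truncations, and the successive quotients map quasi-isomorphically onto the shifted modules $H^j(\cG)$. For those modules the two algorithms above give bases.

All complexes involved have enumerable elements, and true equalities in them can be verified. Once a basis of cohomology is known, the coordinates of a cocycle and a primitive of a coboundary can therefore be found by search. So can a lift of a class along a quasi-isomorphism. Thus we can compute the connecting maps in the long exact sequences of the filtration, and obtain bases inductively. Finally, the homogeneous components of the basis cocycles are cocycles that span, and we select a basis among them.
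\end{proof}

\subsection{Complete filtered rings}
The \emph{grade} of a finitely generated module $L$ over a ring $\mathcal R$ is the least $j$ with $\Ext^j_{\mathcal R}(L,\mathcal R)\ne0$, and is $\infty$ for $L=0$. The module is \emph{pure} if all its nonzero submodules have the same grade. Over a commutative regular ring the grade is the codimension of the support. Over $D_f$, a module is holonomic exactly when its grade is at least $m$.

Let $\mathcal R$ be a complete separated filtered ring such that $\gr\mathcal R$ is noetherian and Auslander regular. Then $\mathcal R$ is noetherian and Auslander regular, and the following hold. See \cite[Chapters I--III]{LVO}, in particular III.2.2.5 and III.2.5.2, and \cite[Appendices III and IV]{Bj}.
\begin{itemize}
\item[(F1)] A separated filtered module with finitely generated graded module is finitely generated, and its filtration is good. A good filtration is complete and separated, and induces good filtrations on submodules and quotients. In particular submodules are closed. Any two good filtrations of a module are contained in bounded shifts of each other.
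\item[(F2)] For every good filtration, $\grade_{\mathcal R}L=\grade_{\gr\mathcal R}\gr L$.
\item[(F3)] Let $\mathcal R\to\mathcal R'$ be a filtered map of such rings with $\gr\mathcal R'$ flat as a right $\gr\mathcal R$-module. Then $\mathcal R'$ is flat as a right $\mathcal R$-module, and $\gr(\mathcal R'\otimes_{\mathcal R}L)=\gr\mathcal R'\otimes_{\gr\mathcal R}\gr L$ for good filtrations. Indeed, a strict free resolution of $L$ tensored with $\mathcal R'$ has an acyclic graded complex, so it is a strict resolution by completeness.
\item[(F4)] The grade of an extension is the minimum of the grades of its two ends. On modules of grade at least $\gamma$ there is a natural map $L\to\Ext^\gamma_{\mathcal R}(\Ext^\gamma_{\mathcal R}(L,\mathcal R),\mathcal R)$, and it is injective if $L$ is pure of grade $\gamma$.
\end{itemize}

\end{document}
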